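\documentclass{amsart}

\usepackage{amssymb}
\usepackage[alphabetic]{amsrefs}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Kalg}{K_{\operatorname{alg}}}
\newcommand{\tensor}{\otimes}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\alie}{\mathfrak{a}}
\newcommand{\clie}{\mathfrak{c}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\tlie}{\mathfrak{t}}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\swapnumbers
\newtheorem{stmt}{}[subsection]

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{defin}{Definition}

\begin{document}

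\title{Centers of centralizers and quasi-logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a $D$-standard reductive group over a field $K$, for
  instance a semisimple group in very good characteristic. McNinch and
  Testerman proved that the centralizer of an element of $G(K)$, or of
  $\Lie(G)$, has smooth center. We give a short proof. Over an
  algebraic closure there is an equivariant map $G \to \Lie(G)$ whose
  differential at $1$ is the identity. By the inverse function
  theorem, this map identifies any centralizer, in a formal
  neighborhood of $1$, with a vector space. The centers in question
  are themselves centralizers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be any field, and let $G$ be a connected reductive group over
$K$ with Lie algebra $\glie$. Assume that $G$ is \emph{$D$-standard}.
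The definition is recalled in \S\ref{sub:standard}; it covers $\GL_n$
and all semisimple groups in very good characteristic. Centralizers
and centers are always taken in the sense of group schemes.

Our aim is a simple proof of the following result of McNinch and
Testerman.

\begin{theoremalpha}[\cite{MT}*{Theorem A}]
  \label{thm:center}
  For $y \in G(K)$ and $Y \in \glie(K)$, denote by $Z_y$ the center of
  $C_G(y)$ and by $Z_Y$ the center of $C_G(Y)$.
  \begin{itemize}
  \item[(a)] The $K$-group schemes $Z_y$ and $Z_Y$ are smooth.
  \item[(b)] The element $Y$ belongs to $\Lie(Z_Y)$.
  \end{itemize}
\end{theoremalpha}

The original proof reduces to nilpotent elements by the Jordan
decomposition. It needs the smoothness of element centralizers and the
structure of centralizers of semisimple elements, and it ends with a
dimension estimate supplied by a Springer isomorphism.

A shorter route is now available, because of the familiar fact that
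$Z_y$ and $Z_Y$ are double centralizers. Bate, Martin, R\"ohrle and
Tange \cite{BMRT}*{Theorem 1.2} showed that centralizers of smooth
subgroups and of Lie subalgebras are smooth in very good
characteristic. Herpel \cite{herpel}*{Theorem 1.1 and \S5} extended
this to all subgroup schemes, and to a class of groups containing the
$D$-standard ones. Theorem \ref{thm:center} follows, and this is the
simplest earlier proof that we know. Its work lies in the theorems
just quoted. There one first treats centralizers in $\GL(V)$, then
descends along a reductive pair by a tangent space argument going back
to Richardson \cite{richardson}, and then compares the centralizers of
arbitrary subgroups across isogenies.

We keep the double centralizer, and replace those three steps by a
direct argument. A \emph{quasi-logarithm} for a group scheme $A$ is a
morphism $\lambda:A \to \Lie(A)$, equivariant for the conjugation and
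adjoint actions of $A$, such that $\lambda(1) = 0$ and $d\lambda_1$ is
the identity.

\begin{theoremalpha}
  \label{thm:centralizer}
  Let $A$ be a smooth affine group scheme over $K$ with a
  quasi-logarithm $\lambda$, and let $S \subset A$ be any closed
  subgroup scheme. Then $C_A(S)$ is smooth, and $\lambda$ restricts to
  a quasi-logarithm for $C_A(S)$.
\end{theoremalpha}

The reason is that $\lambda$ makes conjugation linear near $1$, and
the fixed points of a linear action form a vector space.

\begin{theoremalpha}
  \label{thm:exists}
  Over an algebraically closed field, every $D$-standard group has a
  quasi-logarithm.
\end{theoremalpha}

For quasisimple groups one writes down a formula. A power map carries
the formula across separable isogenies, and Theorem
\ref{thm:centralizer} handles the centralizer which appears in the
definition of a $D$-standard group.

Thus the proof involves no orbits, dimension counts, reductive pairs,
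Jordan decompositions or Springer isomorphisms, and no subgroup is
ever moved across an isogeny. It assumes no smoothness theorem for
centralizers, not even for those of diagonalizable groups. Like the
earlier proofs, it does use the list of simple types; this happens
only in \S\ref{sub:quasisimple}.

Several of the ingredients are known. Maps $G \to \glie$ built from
trace forms are due to Bardsley and Richardson \cite{BR}*{\S9}, and
the name quasi-logarithm comes from Kazhdan and Varshavsky
\cite{KV}*{\S1.8}. The content of \S\ref{sub:quasisimple} is standard
and is included for completeness; compare \cite{SS}*{I.4, I.5} and
\cite{BKV}*{Lemma C.3}. Restriction of such maps to centralizers of
tori occurs in \cite{KV2}*{\S5.1}, and related maps for other standard
groups occur in \cite{ambrosio}*{\S5}. Proving that a fixed locus is
smooth by linearizing the action is a classical method for linearly
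reductive groups; see e.g.\ \cite{iversen}. The point here is that one
quasi-logarithm linearizes all subgroup schemes at once. We do not
know an earlier source for this use of it, or for the power map
argument in \ref{stmt:isogeny}.

Theorem \ref{thm:centralizer} is proved in \S\ref{section:schemes},
Theorem \ref{thm:exists} in \S\ref{section:reductive}, and Theorem
\ref{thm:center} in \S\ref{section:center}. The further results of
\cite{MT}, on regular nilpotent elements, are not considered here.

\section{Group schemes}
\label{section:schemes}

Schemes are affine and of finite type over $K$, subgroup schemes are
closed, and $K$-algebras are commutative. A finite dimensional vector
space $V$ is viewed as the scheme $\Lambda \mapsto V \tensor_K
\Lambda$. We fix an algebraic closure $\Kalg$ of $K$.

\subsection{Recollections}

Suppose that a group scheme $S$ acts on a scheme $V$. For a
$K$-algebra $\Lambda$, let $V^S(\Lambda)$ consist of the points of
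$V(\Lambda)$ fixed by $S(\Lambda')$ for every $\Lambda$-algebra
$\Lambda'$. If $S$ is a subgroup scheme of $A$ acting by conjugation,
then $A^S$ is the centralizer $C_A(S)$. The center of $A$ is $C_A(A)$.
We need the following generalities.

\begin{stmt}
  \label{stmt:recall}
  \begin{itemize}
  \item[(a)] $V^S$ is a closed subscheme of $V$ whose formation
    commutes with field extension \cite{JRAG}*{I.2.6}.
  \item[(b)] If $V$ is an $S$-module, then $V^S(\Lambda) = V^S(K)
    \tensor_K \Lambda$ \cite{JRAG}*{I.2.10(3)}.
  \item[(c)] $\Lie C_A(S) = \Lie(A)^S$ \cite{DG}*{II.4.2.5}.
  \item[(d)] A group scheme $A$ is smooth if and only if its local
    ring at $1$ is regular, if and only if $A_{/\Kalg}$ is smooth
    \cite{DG}*{II.5.2.1}.
  \end{itemize}
\end{stmt}

\subsection{The inverse function theorem}

Let $V$ be a scheme with a base point in $V(K)$, defined by the ideal
$\mm_V \subset K[V]$. Given a nilpotent ideal $J$ of a $K$-algebra
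$\Lambda$, write $V(J) \subset V(\Lambda)$ for the set of points
congruent to the base point modulo $J$. For a group scheme $A$ based
at $1$, the set $A(J)$ is the kernel of $A(\Lambda) \to A(\Lambda/J)$,
and so is normal in $A(\Lambda)$. For a vector space $V$ based at $0$,
we have $V(J) = V \tensor_K J$.

\begin{stmt}
  \label{stmt:inverse}
  For a morphism $f:V \to W$ preserving base points, the following are
  equivalent:
  \begin{itemize}
  \item[(i)] $f$ induces an isomorphism between the completed local
    rings at the base points;
  \item[(ii)] $f:V(J) \to W(J)$ is bijective for all $\Lambda$ and
    $J$.
  \end{itemize}
  They hold if $V$ and $W$ are smooth and the differential of $f$ at
  the base point is bijective.
\end{stmt}

\begin{proof}
  On pairs $(\Lambda,J)$ with $J^n = 0$, the functor $V(J)$ is
  represented by the pair $(K[V]/\mm_V^n,\mm_V/\mm_V^n)$. So each
  condition says that $K[W]/\mm_W^n \to K[V]/\mm_V^n$ is bijective for
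  all $n$. In the smooth case the associated graded rings are the
  symmetric algebras of the cotangent spaces, and the last assertion
  follows.
\end{proof}

\subsection{Smoothness of centralizers}

\begin{proof}[Proof of Theorem \ref{thm:centralizer}]
  Put $\alie = \Lie(A)$, $C = C_A(S)$ and $\clie = \alie^S$. By
  \ref{stmt:recall}, $\clie$ is the vector space $\Lie(C)$. Being
  equivariant, $\lambda$ maps $C = A^S$ into $\clie$, and this
  restriction is plainly a quasi-logarithm for $C$.

  By \ref{stmt:inverse}, for every nilpotent ideal $J$ of a
  $K$-algebra $\Lambda$,
  \begin{equation*}
    (*) \quad \lambda:A(J) \to \alie \tensor_K J
    \quad \text{is bijective.}
  \end{equation*}
  We claim that $\lambda:C(J) \to \clie \tensor_K J$ is bijective as
  well. Only surjectivity needs proof. Let $X \in \clie \tensor_K J$,
  and choose $g \in A(J)$ with $\lambda(g) = X$. Let $\Lambda'$ be a
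  $\Lambda$-algebra and let $s \in S(\Lambda')$. Then $g$ and
  $sgs^{-1}$ both lie in $A(J\Lambda')$, and
  \begin{equation*}
    \lambda(sgs^{-1}) = \Ad(s)X = X = \lambda(g).
  \end{equation*}
  Applying $(*)$ to the nilpotent ideal $J\Lambda'$ gives $sgs^{-1} =
  g$. Hence $g \in C(J)$, as claimed.

  Now \ref{stmt:inverse} identifies the completed local ring of $C$ at
  $1$ with that of $\clie$ at $0$, which is a power series ring. So
  the local ring of $C$ at $1$ is regular, and $C$ is smooth.
\end{proof}

\section{Reductive groups}
\label{section:reductive}

\subsection{$D$-standard groups}
\label{sub:standard}

The characteristic $p \ge 0$ of $K$ is \emph{very good} for a
semisimple group if each irreducible component of its absolute root
system satisfies the relevant condition below:
\begin{equation*}
  \begin{array}{c|c|c|c}
    A_r & B_r,\ C_r,\ D_r & G_2,\ F_4,\ E_6,\ E_7 & E_8 \\ \hline
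    r+1 \ne 0 \text{ in } K & p \ne 2 & p \ne 2,3 & p \ne 2,3,5
  \end{array}
\end{equation*}
The determinant of the Cartan matrix is then non-zero in $K$, since it
equals $r+1$ for $A_r$, divides $4$ for the other classical types, and
is at most $3$ for the exceptional types \cite{bourbaki}*{Plates
  I--IX}. An isogeny of smooth groups is \emph{separable} if its
differential is bijective.

\begin{defin}[\cite{MT}*{\S3.2}]
  Let $H = H_1 \times T$, with $H_1$ semisimple in very good
  characteristic and $T$ a torus, and let $D \subset H$ be a subgroup
  scheme of multiplicative type. A connected reductive group $G$ is
  called \emph{$D$-standard} if, for some such $H$ and $D$, it is
  related to $C_H(D)^o$ by a separable isogeny in one direction or the
  other.
\end{defin}

Here $C_H(D)^o$ is reductive, as it is isogenous to $G$. The
definition is preserved by field extension. \textsl{For the rest of
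  \S\ref{section:reductive}, the field $K$ is algebraically closed.}
In particular, identities between morphisms of varieties may be
checked on $K$-points.

\subsection{Separable isogenies}

\begin{stmt}
  \label{stmt:isogeny}
  Let $f:G_1 \to G_2$ be a separable isogeny of connected reductive
  groups. If one of the two groups has a quasi-logarithm, so does the
  other.
\end{stmt}

\begin{proof}
  If $\lambda_2$ is a quasi-logarithm for $G_2$, then $(df)^{-1} \circ
  \lambda_2 \circ f$ is one for $G_1$.

  Conversely, let $\lambda_1$ be a quasi-logarithm for $G_1$. The
  kernel $F$ of $f$ is finite, smooth and normal in the connected
  group $G_1$. It is therefore central, and so lies in a maximal
  torus. Thus its order $m$ is invertible in $K$. Since $(zg)^m = g^m$
  for $z \in F$, and since $G_2 = G_1/F$, there is a morphism of
  varieties
  \begin{equation*}
    \psi:G_2 \to G_1 \quad \text{with} \quad \psi(f(g)) = g^m.
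  \end{equation*}
  This formula shows that $\psi(1) = 1$, that $\psi(f(h)xf(h)^{-1}) =
  h\psi(x)h^{-1}$ for $h \in G_1$ and $x \in G_2$, and that $d\psi_1 =
  m \cdot (df)^{-1}$. Hence $m^{-1} \cdot df \circ \lambda_1 \circ
  \psi$ is a quasi-logarithm for $G_2$.
\end{proof}

\subsection{Quasisimple groups}
\label{sub:quasisimple}

In this subsection $G$ is quasisimple and simply connected, and $p$ is
very good for $G$. We first recall the computation of the Killing form
$\kappa(X,X') = \tr(\ad X \circ \ad X')$.

\begin{stmt}
  \label{stmt:killing}
  If $G$ has exceptional type, then $\kappa$ is non-degenerate on
  $\glie$.
\end{stmt}

\begin{proof}
  Fix a maximal torus, with Lie algebra $\tlie$ and root system $R$ of
  rank $r$. Choose root vectors with $[X_\alpha,X_{-\alpha}] =
  h_\alpha$, where $h_\alpha = d\alpha^\vee(1)$, and put $c_\alpha =
  \kappa(X_\alpha,X_{-\alpha})$. Two weight spaces of $\glie$ are
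  orthogonal unless their weights add up to zero. The $h_\alpha$ for
  $\alpha$ simple form a basis of $\tlie$, and the invariance of
  $\kappa$ gives
  \begin{equation*}
    \kappa(h_\alpha,h_\beta)
    = \kappa(X_\alpha,[X_{-\alpha},h_\beta])
    = c_\alpha \langle \alpha,\beta^\vee \rangle.
  \end{equation*}
  The Cartan matrix is invertible over $K$, so it is enough to see
  that $c_\alpha \ne 0$ for all $\alpha \in R$.

  Taking $\beta = \alpha$ shows that $2c_\alpha$ is the image in $K$
  of the integer $n_\alpha = \sum_{\gamma \in R} \langle
  \gamma,\alpha^\vee \rangle^2$. On the Euclidean space spanned by
  $R$, the form $\sum_\gamma (\gamma,v)^2$ is invariant under the Weyl
  group, hence is a multiple of $(v,v)$. Summing over an orthonormal
  basis shows the factor to be $r^{-1}\sum_\gamma (\gamma,\gamma)$.
  Therefore
  \begin{equation*}
    n_\alpha = \frac{4}{r} \sum_{\gamma \in R}
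    \frac{(\gamma,\gamma)}{(\alpha,\alpha)}.
  \end{equation*}
  This is $16$ or $48$ for $G_2$, it is $36$ or $72$ for $F_4$, and it
  is $48$, $72$, $120$ for $E_6$, $E_7$, $E_8$ respectively. In each
  case $n_\alpha \ne 0$ in $K$.
\end{proof}

\begin{stmt}
  \label{stmt:quasisimple}
  The group $G$ has a quasi-logarithm.
\end{stmt}

\begin{proof}
  As $\Spin_n \to \SO_n$ is separable for $p \ne 2$, we may replace
  $\Spin_n$ by $\SO_n$, by \ref{stmt:isogeny}. Define $\lambda(g) \in
  \glie$ by
  \begin{align*}
    \lambda(g) &= g - n^{-1}\tr(g) \cdot 1
    && \text{for } \SL_n, \\
    \lambda(g) &= \tfrac12 (g - g^{-1})
    && \text{for } \SO_n \text{ and } \Sp_{2n}, \\
    \kappa(\lambda(g),X) &= \tr((\Ad(g) - 1) \circ \ad X)
    \quad (X \in \glie)
    && \text{for exceptional } G.
  \end{align*}
  The first matrix has trace zero. The second is skew for the defining
  bilinear form, since the adjoint of $g$ is $g^{-1}$. The third rule
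  defines a morphism by \ref{stmt:killing}. Each map is visibly
  equivariant and vanishes at $1$. Substituting $1 + \epsilon X'$ for
  $g$ (in the last case, $1 + \epsilon \ad X'$ for $\Ad(g)$), with $X'
  \in \glie$ and $\epsilon^2 = 0$, gives $d\lambda_1(X') = X'$.
\end{proof}

\subsection{Existence of quasi-logarithms}

\begin{proof}[Proof of Theorem \ref{thm:exists}]
  Let $G$, $H = H_1 \times T$ and $D$ be as in \S\ref{sub:standard}.
  The map $t \mapsto t-1$ is a quasi-logarithm for $\Gm$, and a
  product of quasi-logarithms is a quasi-logarithm for the product
  group. So $T$ has one, and by \ref{stmt:quasisimple} so does the
  simply connected cover $\widetilde{H}_1$ of $H_1$. The center of
  $\widetilde{H}_1$ is a finite group scheme whose order is the
  determinant of the Cartan matrix. That order is invertible in $K$,
  so $\widetilde{H}_1 \times T \to H$ is separable, and $H$ has a
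  quasi-logarithm by \ref{stmt:isogeny}.

  By Theorem \ref{thm:centralizer}, it restricts to a quasi-logarithm
  for $C_H(D)$, and hence for $C_H(D)^o$. Another application of
  \ref{stmt:isogeny} gives one for $G$.
\end{proof}

\section{The center of a centralizer}
\label{section:center}

The field $K$ is once more arbitrary, and $G$ is $D$-standard. Let $C$
be $C_G(y)$ or $C_G(Y)$, and let $Z$ be the center of $C$.

\subsection{Double centralizers}

Write $e^{\epsilon Y}$ for $Y$ regarded as a point of $G$ over the
dual numbers $K[\epsilon]$. We have $\Ad(e^{\epsilon Y})Y = Y +
\epsilon [Y,Y] = Y$, so $e^{\epsilon Y}$ is a point of $C_G(Y)$. In
other words, $Y \in \Lie C_G(Y)$.

\begin{stmt}
  \label{stmt:double}
  $Z = C_G(C)$.
\end{stmt}

\begin{proof}
  Since $Z = C \cap C_G(C)$, we must show that each $g \in
  C_G(C)(\Lambda)$ lies in $C(\Lambda)$. If $C = C_G(y)$, this holds
  because $g$ commutes with $y \in C(\Lambda)$. If $C = C_G(Y)$, then
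  $g$ commutes with $e^{\epsilon Y} \in C(\Lambda[\epsilon])$, which
  says precisely that $\Ad(g)Y = Y$.
\end{proof}

\subsection{Smoothness of the center}

\begin{proof}[Proof of Theorem \ref{thm:center}]
  By \ref{stmt:double} and \ref{stmt:recall}(a), $Z_{/\Kalg}$ is the
  centralizer in $G_{/\Kalg}$ of the subgroup scheme $C_{/\Kalg}$. It
  is smooth by Theorems \ref{thm:centralizer} and \ref{thm:exists}.
  Hence $Z$ is smooth over $K$, which is (a).

  For (b), take $C = C_G(Y)$. We have seen that $Y \in \Lie(C)$, and
  $C$ fixes $Y$ by definition. So $Y \in \Lie(C)^C = \Lie(Z)$ by
  \ref{stmt:recall}(c).
\end{proof}

\begin{rem}
  The smoothness of $C$ itself was not used, and it comes out as a
  consequence. Indeed, $y$, respectively $e^{\epsilon Y}$, is a point
  of $Z$, so the argument of \ref{stmt:double} gives $C = C_G(Z)$.
  Theorems \ref{thm:centralizer} and \ref{thm:exists} then apply to
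  $C$ just as they did to $Z$.
\end{rem}

\end{document}
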